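\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\bar p}
\newcommand{\qq}{\bar q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\OI}{\mathbf{\Omega I}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

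\title[Intersection Space Cohomology in Arbitrary Depth]{Intersection Space Cohomology of Pseudomanifolds of Arbitrary Stratification Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stratified Spaces, Pseudomanifolds, Intersection Spaces, Poincar\'e Duality, de Rham Theory, Manifolds with Corners, Flat Bundles}

\begin{abstract}
Banagl and Essig described intersection space cohomology by differential forms and proved Poincar\'e duality by integration. They assume geometrically flat link bundles and either depth one, or depth two with a zero-dimensional bottom stratum. We remove all of these restrictions. On a compact oriented Thom--Mather pseudomanifold, every intersection space complex in the sense of Agust\'in and Fern\'andez de Bobadilla is represented by forms on the blowup, and integration pairs it perfectly with such a complex of the complementary perversity. If the link bundles are geometrically flat with nested horizontal foliations, then in any depth the theory exists, has a cup product, depends only on the foliations, and is self-dual when the strata have even codimension. Examples show that nestedness cannot be omitted, even for trivial link bundles, and that neither the cup product nor self-duality extends to all spaces which admit an intersection space complex.
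\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper develops the de Rham theory of intersection space cohomology for Thom--Mather-stratified pseudomanifolds with any number of strata. We prove Poincar\'e duality by integration of forms on every compact oriented such space on which the sheaf axioms of the theory can be satisfied.

Intersection spaces are due to Banagl \cite{BanIS}. They are obtained from a pseudomanifold by replacing links with Moore approximations. Their reduced cohomology $HI_{\pp}^\bullet$ has a product for each perversity $\pp$, and its value on a cone is the cotruncated cohomology of the link. Twisted link bundles were studied in \cite{BC} and first cases of depth two in \cite{BanD2}. In \cite{BandR}, Banagl defined a complex of forms $\Omega I^\bullet_{\pp}$ for spaces of depth one whose link bundle is geometrically flat, that is, flat with isometric transition functions. He showed that integration induces Poincar\'e duality. Essig \cite{Ess} extended this to three strata, the bottom one being of dimension zero. He also named the obstacle to going further: the complex $\Omega I^\bullet_{\pp}$ of a singular link has to be cotruncated compatibly with the transition functions, and no suitable Hodge decomposition is known for it.

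In arbitrary depth, Agust\'in and Fern\'andez de Bobadilla \cite{AB} introduced \emph{intersection space complexes}, which are complexes of sheaves with the local behaviour of $HI^\bullet_{\pp}$. They showed that these need not exist, that they need not be unique, and that Verdier duality exchanges complementary perversities. They asked whether such a complex always carries a cup product. Together with Essig, they obtained distinguished, mutually dual complexes for spaces with compatibly trivialized link bundles \cite{AEB}, and asked which structures could play this role for nontrivial bundles. Geske's chain level theory \cite{Ges} also allows arbitrary depth, but it modifies a neighbourhood of the whole singular set at once and is not fiberwise.

\vspace{2ex}
Let $X$ be a compact oriented Thom--Mather pseudomanifold of dimension $n$ with blowup $M$, and let $\pp,\qq$ be complementary perversities. We introduce boundary conditions $\cT$ for forms on $M$, called \emph{cotruncation systems}. The forms satisfying $\cT$ make up a complex of soft sheaves $\OI_{\cT}$ on $X$, with cohomology $HI^\bullet_{\cT}(X)$. Our first result has no hypothesis on the depth, the strata or the link bundles.

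\vspace{0.2cm}\noindent
\textbf{Theorem \ref{thm:main}:} (De Rham theorem and Poincar\'e duality for $HI$)\\
\emph{Up to isomorphism, the intersection space complexes of perversity $\pp$ on $X$ are exactly the complexes $\OI_{\cT}$ of cotruncation systems of perversity $\pp$. For each of them one can choose $\cT$, and a system $\cT'$ of perversity $\qq$, such that for all $r$
\[
\int: HI^r_{\cT}(X)\times HI^{n-r}_{\cT'}(X)\to\R,\qquad ([\omega],[\eta])\mapsto\int_M\omega\wedge\eta
\]
is a well-defined nondegenerate bilinear form.}

\vspace{0.2cm}
An abstract Verdier dual is already provided by \cite{AB}. What is new here is the representation by forms and the realization of duality by integration. It follows that the real cohomology of every intersection space pair of $X$ is computed by forms (Corollary \ref{cor:deRham}). Earlier de Rham theorems concern isolated singularities, or depth one with product link bundles; see \cite{SE} and the references there. Unlike the theorem of \cite{SE}, our comparison is only additive.

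The second result is an existence theorem. A \emph{nested flat structure} on $X$ consists of geometrically flat structures on the link bundles such that, where two bundles meet, directions which are horizontal over the deeper stratum are also horizontal over the other one.

\vspace{0.2cm}\noindent
\textbf{Theorem \ref{thm:flat}:} (Poincar\'e duality for nested flat structures)\\
\emph{A nested flat structure on $X$ determines, up to isomorphism, an intersection space complex and a graded algebra $HI^\bullet_{\pp}(X)$ for every $\pp$. They are computed by a differential graded subalgebra of $\Omega^\bullet(M)$, and integration induces nondegenerate bilinear forms $HI^r_{\pp}(X)\times HI^{n-r}_{\qq}(X)\to\R$. If all strata have even codimension, the complex of middle perversity is Verdier self-dual.}

\vspace{0.2cm}
Nestedness is an empty condition in the settings of \cite{BandR} and \cite{Ess}, whose duality theorems are special cases (Remark \ref{rem:compare}). The theorem also gives an answer to the question of \cite{AEB}, in the smooth category and with real coefficients. Section \ref{sec:ex} shows that the natural strengthenings of the two theorems are false.
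\begin{itemize}
\item Nestedness cannot be omitted. There is an $8$-dimensional space of depth two with trivial link bundles and no intersection space complex of either middle perversity.
\item An intersection space complex need not have a product compatible with the cup product of the top stratum. In this sense the question of \cite{AB} has a negative answer.
\item There is a space of depth two with strata of even codimension which has intersection space complexes of middle perversity, none of them self-dual. This cannot happen with a single singular stratum (Proposition \ref{prop:depthone}).
\end{itemize}

Here is an outline of the proofs. Banagl's multiplicatively structured forms are local sums of products of forms on the base with forms on the fiber. We let the second factor range over any complex of forms on the total space which injects into the forms on each fiber. This needs no flatness. As in \cite{BH}, we impose conditions only on pullbacks to the boundary, and not on collars. Duality then follows by Essig's method of iterated triangles, combined with an induction over the links. For the de Rham theorem we use finitely generated modules over the de Rham algebra of a stratum, as in \cite{BS,CHL}, and show that minimal ones embed into the forms on the link bundle. In the flat case, the Peter--Weyl theorem for the closure of the holonomy group takes the place of Hodge theory.

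\subsection*{General Notation}
Coefficients are real, $V^\dagger$ is the dual of $V$, and algebras need not have a unit. Manifolds may have corners, and forms and metrics are smooth up to the boundary. A \emph{face} is a possibly empty disjoint union of embedded boundary hypersurfaces. A \emph{submanifold} is locally the zero set of some of the coordinates of a chart; this includes open subsets, faces and points. For a form, $\omega|_N$ always means the pullback to $N$. A subscript $c$ denotes compact supports.

We write $\Omega_B$ for the de Rham complex of sheaves on $B$, and $D(B)$ for the derived category of sheaves of vector spaces, with its truncation functors $\tau$. A bounded complex of sheaves is \emph{clc} (cohomologically locally constant) if its cohomology sheaves $\cH^r$ are local systems of finite rank. Verdier duality is denoted by $\mathbb D$.

\section{Thom--Mather-stratified Pseudomanifolds of Arbitrary Depth}
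\subsection{The Blowup}
Throughout, $X$ is a compact oriented Thom--Mather pseudomanifold of dimension $n$. Let $S_0$ be its regular part and let $S_j$, $1\le j\le d$, be the union of the strata of codimension $m_j+1$, where $1\le m_1<\dots<m_d$. We use the correspondence between such spaces and manifolds with iterated fibration structures \cite[Section 2]{ALMP}, in the following form.

The \emph{blowup} of $X$ is a compact oriented $n$-manifold $M$ whose boundary is decomposed into faces $H_1,\dots,H_d$. There are fiber bundles $\pi_j:H_j\to B_j$ with fibers of dimension $m_j$, where $B_j$ is a compact manifold with interior $S_j$. We put $H_0=B_0=M$ and $\pi_0=\id$. For $0\le i<j\le d$ the following hold.
\begin{enumerate}[(B1)]
\item The boundary of $B_i$ is decomposed into faces $B_{ij}$, $j>i$, and $H_i\cap H_j=\pi_i^{-1}(B_{ij})$.
\item There are fiber bundles $\pi_{ij}:B_{ij}\to B_j$ with $\pi_j=\pi_{ij}\pi_i$ on $H_i\cap H_j$. The boundary of a fiber of $\pi_{ij}$ consists of its intersections with the $B_{il}$, $i<l<j$. The fiber $F_b=\pi_j^{-1}(b)$, with the fibered faces $H_i\cap F_b\to\pi_{ij}^{-1}(b)$ for $1\le i<j$, is the blowup of the link.
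\item There are continuous blowdown maps $\beta_i:B_i\to X$, equal to the identity on $S_i$ and to $\beta_j\pi_{ij}$ on $B_{ij}$. Each point of $S_j$ has a basis of \emph{conical} neighbourhoods $O$, for which $U=O\cap S_j$ is a ball and $\beta_i^{-1}(O)\cong\pi_{ij}^{-1}(U)\times[0,1)$ compatibly with the faces.
\end{enumerate}
Fibers may depend on the component of the base, and those of $\pi_{ij}$ may be empty. We write $\beta=\beta_0$. Conversely, a compact manifold with such fibrations of its faces blows down to a Thom--Mather space.

\subsection{Flat Link Bundles}
The next definition is not used before Section \ref{sec:flat}.

\begin{mydef}[Nested flat structures]
A \emph{geometrically flat structure} on $\pi_j$ is given, over each component of $B_j$, by an atlas of trivializations $\pi_j^{-1}(U)\cong U\times F$ whose transition functions are locally constant isometries of some Riemannian metric on $F$. As for any bundle of stratified links, the trivializations have to respect the fibrations of the faces: for $i<j$ they turn $\pi_i$ into $\id_U\times\pi_i|_{H_i\cap F}$. Vectors tangent to the slices $U\times\{f\}$ are called \emph{$\pi_j$-horizontal}.

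A \emph{nested flat structure} on $X$ is a choice of such structures for all $j\geq1$ such that, for $1\le i<j$, every $\pi_j$-horizontal vector at a point of $H_i\cap H_j$ is $\pi_i$-horizontal. Only the horizontal distributions, and not the metrics, are regarded as part of the structure.
\end{mydef}

\subsection{Cotruncation Values and Intersection Space Complexes}
For complementary Goresky--MacPherson perversities $\pp,\qq$ put
\[
K_j=m_j-\pp(m_j+1),\qquad K_j'=m_j-\qq(m_j+1).
\]
Then $K_j,K_j'\ge1$ and $K_j+K_j'=m_j+1$. A morphism $C\to C'$ of complexes of vector spaces or of sheaves is a \emph{cotruncation in degree $K$} if the cohomology of $C$ vanishes in degrees $<K$ and maps isomorphically to that of $C'$ in degrees $\ge K$. In that case $C\to\tau_{\ge K}C'$ is an isomorphism in the derived category, so $C\to C'$ has a left inverse there.

Let $O_j=S_0\cup\dots\cup S_j$. Let $u:O_{j-1}\to O_j$ and $v:S_j\to O_j$ be the open and the closed inclusion; the index $j$ will be clear from the context. The following are the axioms of \cite{AB}, with real coefficients.

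\begin{mydef}[Intersection space complexes]
An \emph{intersection space complex} of perversity $\pp$ is an object $\cI\in D(X)$ which is clc on each stratum and satisfies $\cI|_{S_0}\cong\R$, and for which the attaching map
\[
\cI|_{S_j}\longrightarrow v^*Ru_*(\cI|_{O_{j-1}})
\]
is a cotruncation in degree $K_j$ for every $j\ge1$.
\end{mydef}

\section{Structured Forms on Fiber Bundles}
\subsection{Frames}
Let $\pi:H\to B$ be a smooth fiber bundle with compact fibers.

\begin{mydef}[Structured sheaves]
A \emph{frame} over an open set $U\subset B$ is a subcomplex $V\subset\Omega^\bullet(\pi^{-1}U)$ such that the pullback $V\to\Omega^\bullet(\pi^{-1}(b))$ is injective for every $b\in U$. A subsheaf $\cT\subset\pi_*\Omega_H$ is \emph{structured} if it is locally the image of
\[
\Omega_U\otimes V\to\pi_*\Omega_H|_U,\qquad\alpha\otimes\gamma\mapsto\pi^*\alpha\wedge\gamma,
\]
for some frame $V$. Here sections of $\Omega_U\otimes V$ are locally finite sums.
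\end{mydef}

Frames restrict to frames over any submanifold $P\subset B$. They define a structured sheaf $\cT^P$ on $P$, whose sections are the forms on $\pi^{-1}P$ that are locally pullbacks of sections of $\cT$. Its complex of global sections is written $\cT(P)$. In particular $\cT(b)\cong V$ for a point $b\in U$. If $Q$ is a union of faces of $P$, then $\cT(P,Q)$ consists of the sections whose pullback over each of these faces is zero.

\begin{lemma}[Uniqueness of coefficients]\label{lem:free}
For a frame $V$, the map $\Omega_U\otimes V\to\pi_*\Omega_H|_U$ is injective.
\end{lemma}
\begin{proof}
In local coordinates on $U$, an element of the kernel is a sum $\sum_I dx^I\otimes\gamma_I(x)$, where the $\gamma_I$ are smooth functions with values in a finite-dimensional subspace of $V$. Suppose that some $\gamma_I(b)$ is nonzero, and take such an $I$ of minimal length. Along $\pi^{-1}(b)$, contract the corresponding form with lifts of the coordinate vectors $\partial_i$, $i\in I$, and pull back to the fiber. Every other nonzero term contains a factor $dx^k$ with $k\notin I$ and contributes nothing. So $\gamma_I(b)$ pulls back to zero on the fiber, which is a contradiction.
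\end{proof}

By the Poincar\'e lemma, the cohomology sheaves of $\cT^P$ are therefore locally constant with stalk $H^\bullet(V)$, and $\cT|_P\to\cT^P$ is a quasi-isomorphism.

\begin{lemma}[Relative structured forms]\label{lem:rel}
Let $Q_1,\dots,Q_s$ be faces of $P$, no two of which share a hypersurface, and let $Q$ be their union.
\begin{enumerate}[(a)]
\item Sections $\omega_a\in\cT(Q_a)$ that agree over the intersections $Q_a\cap Q_{a'}$ extend to a section in $\cT(P)$. It can be taken with compact support if the $\omega_a$ have compact support.
\item The complex $\cT(P,Q)$ computes the hypercohomology of the pair $(P,Q)$ with coefficients in $\cT$. An inclusion of such pairs which is a homotopy equivalence of pairs induces a quasi-isomorphism. The inclusion $\cT_c(P-Q)\subset\cT_c(P,Q)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By a partition of unity on $P$ the problem is local. By Lemma \ref{lem:free} we may extend the finitely many coefficients separately. So we can assume that the $\omega_a$ are ordinary forms on the faces $\{x_a=0\}$ of a coordinate chart. For a nonempty set $J$ of indices, let $\omega_J$ be their common pullback to $\bigcap_{a\in J}Q_a$, and let $p_J$ be the coordinate projection to this intersection. Then $\sum_J(-1)^{|J|+1}p_J^*\omega_J$ is an extension.

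(b) The relative sections form a complex of fine sheaves on $P$. Its stalk at a point of $Q$ is acyclic: in a chart centred at that point, the radial homotopy operator on the coefficients preserves the vanishing conditions. Hence this complex is naturally quasi-isomorphic to the extension by zero of $\cT|_{P-Q}$. This gives the first and the last assertion. The second follows from the hypercohomology spectral sequence and the homotopy invariance of cohomology with local coefficients.
\end{proof}

\subsection{Modules over the de Rham Sheaf}
A \emph{module} on $B$ is a bounded sheaf of differential graded $\Omega_B$-modules. Module maps have degree zero and commute with the differentials. Modules are fine, so taking sections, with or without compact supports, is exact and preserves quasi-isomorphisms. Let $o$ denote the orientation local system of the base.

\begin{lemma}[Local duality implies global duality]\label{lem:moddual}
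Let $\cQ,\cR$ be clc modules on an $s$-manifold $S$ without boundary. Let $\langle\, ,\rangle:\cQ\otimes\cR\to\Omega_S\otimes o$ be a graded $\Omega_S$-bilinear pairing of degree $-m$ that satisfies the Leibniz rule and induces perfect pairings $\cH^r(\cQ)\otimes\cH^{m-r}(\cR)\to o$. Then $\int_S\langle\, ,\rangle$ induces isomorphisms
\[
H^r(\cQ(S))\to H^{s+m-r}(\cR_c(S))^\dagger.
\]
\end{lemma}
\begin{proof}
First let $S\cong\R^s$. Then $H^\bullet(\cQ(S))$ and $H^\bullet(\cR(S))$ are the stalks of the cohomology sheaves. A choice of representing cocycles gives a quasi-isomorphism of modules $\Omega_S\otimes H^\bullet(\cR(S))\to\cR$. So multiplication by a compactly supported $s$-form $\epsilon$ of integral one is an isomorphism $H^{m-r}(\cR(S))\to H^{s+m-r}(\cR_c(S))$. For cocycles $\omega,\eta$ of degrees $r$ and $m-r$, the function $\langle\omega,\eta\rangle$ is constant, with value $\pm\int_S\langle\omega,\epsilon\eta\rangle$. This proves the lemma for $\R^s$.

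The class of open sets for which the assertion holds is closed under disjoint unions. By the two Mayer--Vietoris sequences and the 5-Lemma, it contains $U\cup U'$ if it contains $U$, $U'$ and $U\cap U'$. By the usual bootstrap principle \cite[Section V.9]{Bre}, such a class contains $S$ once it contains all open sets diffeomorphic to $\R^s$.
\end{proof}

A module is \emph{minimal} if it is locally isomorphic to $\Omega_U\otimes V$, where $V$ is a finite-dimensional graded vector space with zero differential. Part (b) of the next lemma is a form of the Riemann--Hilbert correspondence of \cite{BS,CHL}. We include a proof.

\begin{lemma}[Minimal modules]\label{lem:min}\leavevmode
\begin{enumerate}[(a)]
\item A module map between minimal modules which is a quasi-isomorphism is an isomorphism.
\item Let $\cK\in D(B)$ be clc and let $\cE$ be a module. Every morphism $\cK\to\cE$ in $D(B)$ is represented by a module map $\cM\to\cE$, where $\cM$ is minimal and $\cM\cong\cK$ in $D(B)$.
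\end{enumerate}
\end{lemma}
\begin{proof}
(a) Locally the map is a matrix of closed forms. Its part of form degree zero is constant and is the induced map on cohomology sheaves. So the matrix is invertible modulo the nilpotent ideal of forms of positive degree, and hence invertible.

(b) Call a module $\cM$ \emph{good} if, for every module $\cE$, the homotopy classes of module maps $\cM\to\cE$ correspond bijectively to the morphisms in $D(B)$. For a local system $\cL$ of finite rank, the module $\Omega_B\otimes\cL[-r]$ is good. Indeed, since $\cE$ is fine, both groups are equal to $H^r(\Gamma(B;\cL^\dagger\otimes\cE))$. By the 5-Lemma, the cone of a map of good modules is good. It suffices to find a good minimal module isomorphic to $\cK$ in $D(B)$.

Suppose that a good minimal module $\cM'\cong\tau_{<r}\cK$ has been found. The complex $\tau_{\le r}\cK$ is a cone of a morphism $\cH^r(\cK)[-r-1]\to\tau_{<r}\cK$. Represent this morphism by a module map $\Omega_B\otimes\cH^r(\cK)[-r-1]\to\cM'$ and take its cone. The cone is good. Locally it arises from $\cM'$ by adjoining free generators of degree $r$ whose differentials are cocycles of $\cM'$. These cocycles have local primitives, because $\cH^{r+1}(\cM')=0$. Subtracting the primitives makes the new generators closed. So the cone is minimal, and induction on $r$ finishes the proof.
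\end{proof}

\section{The Partial de Rham Intersection Complexes}
\subsection{Cotruncation Systems}
Let $\cT_i$ be a structured sheaf for $\pi_i$. We say that a form \emph{satisfies $\cT_i$} if its pullback to $H_i$ is a section of $\cT_i$ over the corresponding submanifold of $B_i$. We put $\cT_0=\Omega_M$, which is structured for $\pi_0=\id$. Given $\cT_1,\dots,\cT_{j-1}$ and a subset $P\subset B_j$ which is open or a point, let
\[
\cE_j(P)=\bigl\{\omega\in\Omega^\bullet(\pi_j^{-1}P)\bigm|\omega|_{H_i}\in\cT_i(\pi_{ij}^{-1}P)\text{ for }1\le i<j\bigr\}.
\]
Since $\pi_j=\pi_{ij}\pi_i$, this defines a module $\cE_j$ on $B_j$.

\begin{mydef}[Cotruncation systems]
A \emph{cotruncation system} $\cT$ of perversity $\pp$ and length $e\le d$ consists of structured sheaves $\cT_j\subset\cE_j$, $1\le j\le e$, such that $\cT_j(b)\subset\cE_j(b)$ is a cotruncation in degree $K_j$ for each $b\in B_j$. The length is $d$ unless stated otherwise. The system is \emph{minimal} if all $\cT_j$ are minimal modules.
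\end{mydef}

\begin{mydef}[The intersection form complexes]
For a system of length at least $e$ and an open set $O\subset X$, the \emph{partial} and the \emph{relative partial} de Rham intersection complexes are
\begin{align*}
\cA_e(O)&=\{\omega\in\Omega^\bullet(\beta^{-1}O)\mid\omega\text{ satisfies }\cT_1,\dots,\cT_e\},\\
\cR_e(O)&=\{\omega\in\cA_e(O)\mid\omega|_{H_i}=0\text{ for all }i>e\}.
\end{align*}
The \emph{de Rham intersection complex} is the sheaf complex $\OI_{\cT}=\cA_d=\cR_d$. The cohomology of $\OI_{\cT}(X)\subset\Omega^\bullet(M)$ is denoted by $HI^\bullet_{\cT}(X)$.
\end{mydef}

For $b\in B_j$, the sheaves $\cT_1,\dots,\cT_{j-1}$ restrict to a cotruncation system on the blown-up link $F_b$, and $\cE_j(b)$ is its complex of intersection forms.

\subsection{Extension of Forms and a Poincar\'e Lemma}
We treat two cases together:
\begin{enumerate}[(I)]
\item $A=\cA_e(O)$ and $N_i=\beta_i^{-1}(O)$;
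\item $A=\cE_j(P)$, $e=j-1$ and $N_i=\pi_{ij}^{-1}(P)$.
\end{enumerate}
In both cases $A$ consists of the forms on $N=N_0$ that satisfy $\cT_1,\dots,\cT_e$, and $N\cap H_i=\pi_i^{-1}(N_i)$ for $i\le e$.

\begin{lemma}[Extension]\label{lem:ext}
Let $1\le k\le e+1$. Let $J$ be a subset of $\{k,\dots,d\}$ in case (I) and of $\{k,\dots,e\}$ in case (II). Suppose that the forms $\omega_l\in\Omega^\bullet(N\cap H_l)$, $l\in J$, agree on intersections and satisfy $\cT_i$ for $i<k$. Then they extend to a form on $N$ that satisfies $\cT_i$ for $i<k$. Compactness of supports can be preserved.
\end{lemma}
\begin{proof}
We construct forms $\omega_i\in\cT_i(N_i)$ for $i=k-1,\dots,0$, in this order. At step $i$ we have compatible forms $\omega_l$, for $l\in J$ and for $i<l<k$, all of which satisfy $\cT_0,\dots,\cT_i$. Their pullbacks to $H_i$ are compatible sections of $\cT_i$ over the faces $N_i\cap B_{il}$. Let $\omega_i$ be an extension given by Lemma \ref{lem:rel}(a). For $i\ge1$ it satisfies the conditions of smaller index, because $\cT_i\subset\cE_i$. So the induction continues, and $\omega_0$ is the required form.
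\end{proof}

For $-1\le i\le e$ let $\mathrm{Fil}_i\subset A$ consist of the forms with zero pullback to $H_l$ for $i<l\le e$; thus $\mathrm{Fil}_{-1}=0$ and $\mathrm{Fil}_e=A$. Pullback to $H_i$ induces isomorphisms
\begin{equation}\label{eq:gr}
\mathrm{Fil}_i/\mathrm{Fil}_{i-1}\cong\cT_i\Bigl(N_i,\ \bigcup_{i<l\le e}N_i\cap B_{il}\Bigr),\qquad0\le i\le e.
\end{equation}
This is the definition for $i=0$. For $i\ge1$, surjectivity is Lemma \ref{lem:ext} with $k=i$ and $J=\{i,\dots,e\}$.

\begin{lemma}[Poincar\'e lemma]\label{lem:PL}
Let a cotruncation system of length $j-1$ be given.
\begin{enumerate}[(a)]
\item The sheaves $\cA_{j-1}$ are soft, and $\cA_{j-1}(X)$ has finite-dimensional cohomology.
\item If $j\le d$, then $\cE_j$ is clc, and pullback to $F_b$ gives $\cH^r(\cE_j)_b\cong H^r(\cE_j(b))$.
\item If $j\le d$, then the natural maps
\[
\cA_{j-1}|_{O_j}\to Ru_*(\cA_{j-1}|_{O_{j-1}}),\qquad\cA_{j-1}|_{S_j}\to\cE_j|_{S_j}
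\]
are quasi-isomorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $j$ we may assume that $\cE_i$, and hence $\cT_i$, is clc for $1\le i<j$. By Lemma \ref{lem:rel}(b), the complexes \eqref{eq:gr} then have finite-dimensional cohomology whenever $N$ is compact.

(a) By \eqref{eq:gr}, the sheaf $\cA_{j-1}$ is an iterated extension of direct images of fine sheaves under the maps $\beta_i$ of compact spaces. Hence it is soft. Finiteness was just noted.

(b) Let $U\subset B_j$ be a small contractible open set and let $b\in U$. The bundles $\pi_{ij}$ are trivial over $U$. By \eqref{eq:gr} and Lemma \ref{lem:rel}(b), the filtered map $\cE_j(U)\to\cE_j(b)$ is a quasi-isomorphism on the graded pieces, and so it is a quasi-isomorphism. This holds for all such $U$ and all $b\in U$, which proves (b).

(c) Let $O$ be a conical neighbourhood as in (B3). Consider the maps from $\cA_{j-1}(O)$ to $\cA_{j-1}(O-S_j)$ and to $\cE_j(U)$. On graded pieces they are the restrictions from $\pi_{ij}^{-1}(U)\times[0,1)$ to $\pi_{ij}^{-1}(U)\times(0,1)$ and to $\pi_{ij}^{-1}(U)\times\{0\}$, relative to the faces $B_{il}$ with $i<l<j$. Both are quasi-isomorphisms by Lemma \ref{lem:rel}(b). By (a), $u_*$ computes $Ru_*$.
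\end{proof}

\begin{lemma}[Two short exact sequences]\label{lem:ses}
Let a cotruncation system of length $j$ be given, let $O\subset X$ be open and put $P=\beta_j^{-1}(O)$. Pullback to $H_j$ gives exact sequences
\begin{gather*}
0\to\cA_j(O)\to\cA_{j-1}(O)\to(\cE_j/\cT_j)(P)\to0,\\
0\to\cR_{j-1,c}(O)\to\cR_{j,c}(O)\to\cT_{j,c}(P,\partial P)\to0.
\end{gather*}
\end{lemma}
\begin{proof}
We have $(\cE_j/\cT_j)(P)=\cE_j(P)/\cT_j(P)$ because $\cT_j$ is fine. The kernels are as stated by definition. Surjectivity follows from Lemma \ref{lem:ext} with $k=j$, using $J=\{j\}$ for the first sequence and $J=\{j,\dots,d\}$ for the second.
\end{proof}

\section{The de Rham Intersection Complex}
\subsection{Integration}
The faces $H_j$ are oriented as parts of $\partial M$. So integration along the fiber is a map $\int_{\pi_j}:\pi_{j*}\Omega_{H_j}\to\Omega_{B_j}\otimes o$ of degree $-m_j$. We normalize signs so that $\int_{\pi_j}(\pi_j^*\alpha\wedge\omega)=\alpha\wedge\int_{\pi_j}\omega$. Objects that belong to a second system $\cT'$ are marked with a prime.

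\begin{mydef}[Orthogonal systems]
Cotruncation systems $\cT,\cT'$ of complementary perversities and equal length are \emph{orthogonal} if $\int_{\pi_j}\omega\wedge\eta=0$ for all $j\geq 1$ and all local sections $\omega$ of $\cT_j$ and $\eta$ of $\cT_j'$.
\end{mydef}

This relation is symmetric. It passes to the induced systems on the links, since fiber integration commutes with pullback to submanifolds of the base.

\begin{lemma}\label{lem:stokes}
Let $\cT,\cT'$ be orthogonal systems of length $j-1$. For local sections $\omega$ of $\cE_j$ and $\eta$ of $\cE_j'$ we have $d\int_{\pi_j}\omega\wedge\eta=\int_{\pi_j}d(\omega\wedge\eta)$.
\end{lemma}
\begin{proof}
By Stokes' theorem along the fibers, the difference is a signed sum of the fiber integrals of $\omega\wedge\eta$ for the bundles $H_i\cap H_j\to B_j$, $1\le i<j$. Each of them can be computed by integrating first along $\pi_i$ and then along $\pi_{ij}$. The first integration gives zero.
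\end{proof}

\subsection{Poincar\'e Duality for Orthogonal Systems}
\begin{thm}[Poincar\'e duality for orthogonal systems]\label{thm:PD}
Let $\cT,\cT'$ be orthogonal cotruncation systems. For every open set $O\subset X$, integration of wedge products induces isomorphisms
\[
H^r\bigl(\OI_{\cT}(O)\bigr)\to H^{n-r}\bigl(\Gamma_c(O;\OI_{\cT'})\bigr)^\dagger.
\]
In particular, $\int:HI^r_{\cT}(X)\times HI^{n-r}_{\cT'}(X)\to\R$ is nondegenerate, and $\OI_{\cT}\cong(\mathbb D\,\OI_{\cT'})[-n]$.
\end{thm}
\begin{proof}
We use induction on $d$, so the theorem may be assumed for all links. For $\omega\in\cA_j(O)$ and $\eta\in\cR'_{j,c}(O)$, the integral of $\omega\wedge\eta$ over every $H_i$ is zero. For $i\le j$ this follows from orthogonality, and for $i>j$ from $\eta|_{H_i}=0$. By Stokes' theorem, integration therefore induces maps
\begin{equation}\label{eq:partial}
H^r(\cA_j(O))\to H^{n-r}(\cR'_{j,c}(O))^\dagger.
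\end{equation}
We show by induction on $j$ that they are isomorphisms. For $j=0$, Lemma \ref{lem:rel}(b) reduces this to Poincar\'e duality for the oriented manifold $O\cap S_0$. This also settles the case $d=0$. Now let $j\ge1$, and put $P=\beta_j^{-1}(O)$ and $\cQ=\cE_j/\cT_j$.

\emph{First Step: duality on the face $H_j$.}
By orthogonality and Lemma \ref{lem:stokes}, the formula $\langle\omega,\eta\rangle=\int_{\pi_j}\omega\wedge\eta$ defines a bilinear pairing $\cQ\otimes\cT_j'\to\Omega_{B_j}\otimes o$ that satisfies the Leibniz rule. By Lemma \ref{lem:PL}(b), the stalk $\cH^r(\cQ)_b$ is $H^r(\cE_j(b))$ for $r<K_j$ and zero otherwise. The stalk $\cH^{m_j-r}(\cT_j')_b$ is $H^{m_j-r}(\cE_j'(b))$ for $m_j-r\ge K_j'$ and zero otherwise. The two inequalities are equivalent. When they hold, the pairing of the stalks is integration over $F_b$, which is perfect by the theorem for the link.

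So Lemma \ref{lem:moddual} applies to the interior of $P$. Restriction from $P$ to its interior does not change the hypercohomology of the clc complex $\cQ$. Together with Lemma \ref{lem:rel}(b), this shows that integration over $H_j$ gives isomorphisms
\[
H^r(\cQ(P))\to H^{n-1-r}\bigl(\cT'_{j,c}(P,\partial P)\bigr)^\dagger.
\]

\emph{Second Step: the 5-Lemma.}
Lemma \ref{lem:ses} yields a diagram whose columns are parts of long exact sequences.
\[
\begin{tikzcd}[row sep=small]
H^{r-1}(\cQ(P))\ar[r,"\cong"]\ar[d]&H^{n-r}(\cT'_{j,c}(P,\partial P))^\dagger\ar[d]\\
H^r(\cA_j(O))\ar[r]\ar[d]&H^{n-r}(\cR'_{j,c}(O))^\dagger\ar[d]\\
H^r(\cA_{j-1}(O))\ar[r,"\cong"]\ar[d]&H^{n-r}(\cR'_{j-1,c}(O))^\dagger\ar[d]\\
H^r(\cQ(P))\ar[r,"\cong"]&H^{n-r-1}(\cT'_{j,c}(P,\partial P))^\dagger
\end{tikzcd}
\]
The middle square commutes, since its vertical maps come from inclusions. For $\omega\in\cA_{j-1}(O)$ and $\eta\in\cR'_{j,c}(O)$, only $H_j$ contributes to Stokes' formula:
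\[
\int_Md\omega\wedge\eta+(-1)^{|\omega|}\int_M\omega\wedge d\eta=\int_{H_j}\omega\wedge\eta.
\]
If $d\omega\in\cA_j(O)$, then the connecting map of the first sequence sends $[\omega|_{H_j}]$ to $[d\omega]$. Taking $\eta$ closed, we see that the top square commutes. If $d\eta\in\cR'_{j-1,c}(O)$, then the connecting map of the second sequence sends $[\eta|_{H_j}]$ to $[d\eta]$. Taking $\omega$ closed, we see that the bottom square commutes up to sign. By the 5-Lemma, \eqref{eq:partial} is an isomorphism.

The case $j=d$ is the first assertion of the theorem. The last one follows because the Verdier dual of the soft complex $\OI_{\cT'}$ is $O\mapsto\Gamma_c(O;\OI_{\cT'})^\dagger$.
\end{proof}

\section{The de Rham Theorem}
\subsection{Construction of Cotruncation Systems}
\begin{lemma}[Embedding of minimal modules]\label{lem:embed}
Let a cotruncation system of length $j-1$ be given. Let $\varphi:\cM\to\cE_j$ be a module map which is injective on cohomology sheaves, where $\cM$ is minimal. Then $\varphi$ is injective and its image is structured. If $\varphi$ is a cotruncation in degree $K_j$, then $\cT_j=\varphi(\cM)$ extends the system to length $j$.
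\end{lemma}
\begin{proof}
Write $\cM|_U=\Omega_U\otimes V$, where $V$ has zero differential. By Lemma \ref{lem:PL}(b), the map $V\to H^\bullet(\cE_j(b))$, $\gamma\mapsto[\varphi(\gamma)|_{F_b}]$, is injective for every $b\in U$. So $\varphi$ maps $V$ isomorphically onto a frame, and Lemma \ref{lem:free} applies. The last assertion also follows from Lemma \ref{lem:PL}(b).
\end{proof}

\begin{prop}[Orthogonal partners]\label{prop:partner}
Every minimal cotruncation system $\cT$ of perversity $\pp$ is orthogonal to some minimal cotruncation system $\cT'$ of perversity $\qq$.
\end{prop}
\begin{proof}
Suppose that $\cT_1',\dots,\cT'_{j-1}$ have been constructed. By Lemmas \ref{lem:min}(b) and \ref{lem:embed}, there is a minimal submodule $\cM\subset\cE'_j$ whose inclusion is a quasi-isomorphism. Let $\cN\subset\cM$ be the submodule generated by the sections of degree $<K_j'$. If $\cM|_U=\Omega_U\otimes V$, then $\cN|_U=\Omega_U\otimes V^{<K_j'}$. Let $\cT_j'\subset\cM$ be the subsheaf of those $\eta$ for which $\int_{\pi_j}\eta\wedge\omega=0$ for all local sections $\omega$ of $\cT_j$.

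Over a small oriented open set $U$, choose closed homogeneous free generators $\gamma_a$ of $\cT_j$. They restrict to a basis of $H^{\ge K_j}(\cE_j(b))$. Let $W$ be the vector space with a basis $w_a$ of degrees $m_j-|\gamma_a|$. By Lemma \ref{lem:stokes},
\[
\Phi:\cM|_U\to\Omega_U\otimes W,\qquad\Phi(\eta)=\sum_a\Bigl(\int_{\pi_j}\eta\wedge\gamma_a\Bigr)\otimes w_a
\]
is a module map. Its kernel is $\cT_j'|_U$. By Theorem \ref{thm:PD} for the link, $H^{<K_j'}(\cE_j'(b))$ is dual to $H^{\ge K_j}(\cE_j(b))$. This says that $\Phi|_{\cN}$ is a quasi-isomorphism. By Lemma \ref{lem:min}(a) it is an isomorphism. Hence
\begin{equation}\label{eq:split}
\cM=\cN\oplus\cT_j'
\end{equation}
as modules. So $\cT_j'\cong\cM/\cN$ is minimal, and its inclusion into $\cE_j'$ is a cotruncation in degree $K_j'$. By Lemma \ref{lem:embed} it extends the system, and it is orthogonal to $\cT_j$ by definition.
\end{proof}

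\subsection{Poincar\'e Duality for All Intersection Space Complexes}
\begin{thm}[De Rham theorem and Poincar\'e duality for $HI$]\label{thm:main}
Let $X$ be a compact oriented Thom--Mather pseudomanifold of dimension $n$, and let $\pp,\qq$ be complementary perversities.
\begin{enumerate}[(1)]
\item For every cotruncation system $\cT$ of perversity $\pp$, the complex $\OI_{\cT}$ is an intersection space complex of perversity $\pp$.
\item For every intersection space complex $\cI$ of perversity $\pp$ there are orthogonal minimal systems $\cT,\cT'$ of perversities $\pp,\qq$ with $\OI_{\cT}\cong\cI$ and $\OI_{\cT'}\cong(\mathbb D\cI)[-n]$. Integration over $M$ induces nondegenerate bilinear forms
\[
HI^r_{\cT}(X)\times HI^{n-r}_{\cT'}(X)\to\R.
\]
\end{enumerate}
\end{thm}
\begin{proof}
For a system of length $j$, Lemma \ref{lem:ses} gives an exact sequence of sheaves on $O_j$,
\begin{equation}\label{eq:MV}
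0\to\cA_j\to\cA_{j-1}\oplus v_*(\cT_j|_{S_j})\to v_*(\cE_j|_{S_j})\to0,
\end{equation}
in which the second map is the difference of the pullback and the inclusion.

(1) On $S_0$ the complex $\OI_{\cT}$ is the de Rham complex. On $O_j$ it equals $\cA_j$, and on $O_{j-1}$ it equals $\cA_{j-1}$. By Lemma \ref{lem:PL}(c) and \eqref{eq:MV}, the map $\cA_j|_{S_j}\to\cT_j|_{S_j}$ is a quasi-isomorphism, and the attaching map is identified with the inclusion $\cT_j\subset\cE_j$ over $S_j$. By Lemma \ref{lem:PL}(b), this is a cotruncation of clc complexes in degree $K_j$.

(2) Suppose that a minimal system of length $j-1$ and an isomorphism $\cI|_{O_{j-1}}\cong\cA_{j-1}|_{O_{j-1}}$ have been found. For $j=1$ this is the axiom $\cI|_{S_0}\cong\R$. Put $\mathcal J=Ru_*(\cI|_{O_{j-1}})$. Lemma \ref{lem:PL}(c) gives isomorphisms $\mathcal J\cong\cA_{j-1}|_{O_j}$ and $v^*\mathcal J\cong\cE_j|_{S_j}$. So the attaching map of $\cI$ becomes a cotruncation $a:\cI|_{S_j}\to\cE_j|_{S_j}$.

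Let $w:S_j\to B_j$ be the inclusion. The manifold $B_j$ has a basis of contractible open sets whose intersections with $S_j$ are contractible. Hence $Rw_*$ preserves clc complexes, and $\cE_j\cong Rw_*w^*\cE_j$. Thus $Rw_*a$ is a cotruncation of $\cE_j$ on all of $B_j$. By Lemmas \ref{lem:min}(b) and \ref{lem:embed}, it is represented by the inclusion of a minimal structured sheaf $\cT_j\subset\cE_j$, which extends the system.

On $O_j$ there is the distinguished triangle
\[
\cI|_{O_j}\to\mathcal J\oplus v_*(\cI|_{S_j})\to v_*v^*\mathcal J\xrightarrow{+1},
\]
as one checks on stalks after taking an injective resolution of $\cI$. By construction, its second arrow is isomorphic to the second arrow of \eqref{eq:MV}. Hence $\cI|_{O_j}\cong\cA_j|_{O_j}$. For $j=d$ we obtain $\cI\cong\OI_{\cT}$. The remaining assertions follow from Proposition \ref{prop:partner} and Theorem \ref{thm:PD}.
\end{proof}

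It is proved in \cite{AB} that an intersection space pair of $X$, as defined there, gives a rational intersection space complex whose hypercohomology is the rational cohomology of the pair. Tensoring with $\R$, we obtain the following.

\begin{cor}\label{cor:deRham}
The real cohomology of any intersection space pair of $X$ is isomorphic, as a graded vector space, to $HI^\bullet_{\cT}(X)$ for some minimal cotruncation system $\cT$ of the same perversity.
\end{cor}

\begin{prop}[Self-duality in depth one]\label{prop:depthone}
Let $d=1$ and let $m_1$ be odd. If $X$ has an intersection space complex of middle perversity, then it has a cotruncation system of middle perversity which is orthogonal to itself. In particular, it has a self-dual intersection space complex.
\end{prop}
\begin{proof}
Here $\cE_1'=\cE_1$ and $2K_1=m_1+1$. Choose $\cN\subset\cM\subset\cE_1$ as in the proof of Proposition \ref{prop:partner}. By Theorem \ref{thm:main}, $\cM\cong\cE_1$ has a cotruncation in $D(B_1)$. Lemma \ref{lem:min}(b), applied with target $\cM$, and Lemma \ref{lem:embed} give a minimal system with $\cT_1\subset\cM$. We have $\cM=\cN\oplus\cT_1$ by Lemma \ref{lem:min}(a). By \eqref{eq:split}, the partner $\cT_1'$ is therefore the graph of a module map $f:\cT_1\to\cN$.

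The pairing $\langle\omega,\eta\rangle=\int_{\pi_1}\omega\wedge\eta$ vanishes on $\cN\otimes\cN$, because the degrees of two generators add up to at most $m_1-1$. For sections $\omega,\eta$ of $\cT_1$ it follows that
\[
\langle\omega+\tfrac12f\omega,\eta+\tfrac12f\eta\rangle=\tfrac12\langle\omega+f\omega,\eta\rangle+\tfrac12\langle\omega,\eta+f\eta\rangle=0.
\]
The graph of $f/2$ is again a minimal complement of $\cN$. By Lemma \ref{lem:embed} it is the required system, and Theorem \ref{thm:PD} gives self-duality.
\end{proof}

\section{Pseudomanifolds with Nested Flat Structures}\label{sec:flat}
\subsection{Holonomy}
Fix a nested flat structure on $X$. For each component of $B_j$ choose one fiber $F_j$. To keep the notation short, we do not display the component. A \emph{flat chart} is a trivialization $\pi_j^{-1}(U)\cong U\times F_j$ over a contractible open set, given by parallel transport along a continuous family of paths to the base point.

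Let $G_j$ be the closure of the holonomy group in $\mathrm{Diff}(F_j)$, with the $C^\infty$-topology. It is compact by the Arzel\`a--Ascoli theorem. Indeed, isometries have uniformly bounded first derivatives, and preservation of the Levi-Civita connection then bounds all higher derivatives. The group $G_j$ acts continuously on the Fr\'echet space $\Omega^\bullet(F_j)$.

For a graded subspace $V\subset\Omega^\bullet(F_j)$ which is invariant under holonomy, let $\cT[V]$ be the sheaf that equals $\Omega_U\otimes V$ in every flat chart. It is structured if $V$ is a subcomplex.

\begin{mydef}[Flat systems]
A cotruncation system is \emph{flat} if $\cT_j=\cT[V_j]$ for subcomplexes $V_j\subset\Omega^\bullet(F_j)$ that are zero in degrees $<K_j$. A flat system is \emph{multiplicative} if each $V_j$ is closed under wedge products.
\end{mydef}

If $\cT,\cT'$ are flat systems of complementary perversities, then $V_j\wedge V_j'=0$, because $K_j+K_j'>\dim F_j$. Hence
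\begin{equation}\label{eq:zero}
\cT_j\wedge\cT_j'=0,
\end{equation}
and in particular the systems are orthogonal.

We say that a bundle map between restrictions of $\pi_i$ has \emph{product type} if it stays over the same component of $B_i$ and, in flat charts, has the form $(y,f)\mapsto(\bar g(y),hf)$ with a locally constant $h\in G_i$. If $V$ is $G_i$-invariant, such a map pulls back sections of $\cT[V]$ to sections of $\cT[V]$.

\begin{lemma}\label{lem:prod}
Let $1\le i<j$. The projection $\pi_j^{-1}(U)\to F_j$ of a flat chart and all elements of $G_j$ restrict to maps of product type on $H_i$.
\end{lemma}
\begin{proof}
Fix a path in $B_j$, and consider its $\pi_j$-horizontal lifts that start in one fiber $\pi_i^{-1}(y)$. Since the trivializations respect $\pi_i$, these lifts cover a single path in $B_{ij}$. That path depends continuously on $y$ and on the path in $B_j$. By nestedness the lifts are $\pi_i$-horizontal. So on $H_i$, parallel transport for $\pi_j$ is parallel transport for $\pi_i$ along a continuous family of paths. Because $\pi_i$ is flat, it has product type. This proves the lemma for the projections and for the elements of the holonomy group.

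Now let $g\in G_j$ be the limit of holonomy elements $g_\nu$. Then $g$ maps fibers of $\pi_i$ to fibers of $\pi_i$. Over a small connected open subset of $\pi_i(H_i\cap F_j)$, the map $g$ and almost all $g_\nu$ take values in one flat chart. There $g_\nu(y,f)=(\bar g_\nu(y),h_\nu f)$. A subsequence of $(h_\nu)$ converges in the compact group $G_i$, so $g$ has the same form.
\end{proof}

\subsection{Equivariant Cotruncation of a Singular Link}
A vector in a representation of a group $G$ is \emph{$G$-finite} if its orbit spans a finite-dimensional space.

\begin{prop}[Existence of multiplicative systems]\label{prop:exist}
For every perversity there is a multiplicative flat cotruncation system.
\end{prop}
\begin{proof}
We construct the $V_j$ by induction on $j$, for all perversities at once. We require in addition that $V_j$ is $G_j$-invariant and consists of $G_j$-finite vectors. Suppose that this has been done for $i<j$. Put $F=F_j$ and $G=G_j$, and let $A\subset\Omega^\bullet(F)$ be the complex of forms that satisfy $\cT_1,\dots,\cT_{j-1}$. It is a subalgebra, and it is $G$-invariant by Lemma \ref{lem:prod}. Let $A^{\fin}$ be the differential graded subalgebra of its $G$-finite vectors.

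\emph{First Step: averaging preserves $A$.}
Let $W$ denote a choice of finite-dimensional, graded, $G_i$-invariant subspaces $W_i\subset V_i$ for $1\le i<j$. Let $A_W\subset A$ consist of the forms whose pullback to each $H_i\cap F$ is a section of $\cT[W_i]$. As the $W_i$ are finite-dimensional, $A_W$ is closed in $\Omega^\bullet(F)$. It is $G$-invariant by Lemma \ref{lem:prod}. A form in $A$ involves only finitely many elements of each $V_i$, since $\pi_i(H_i\cap F)$ is compact, and these elements are $G_i$-finite. Hence $A$ is the union of the $A_W$. It follows that for a continuous function $\chi$ on $G$, the Haar integral
\[
\chi*\omega=\int_G\chi(g)\,g^*\omega\,dg
\]
defines a chain map $A\to A$.

\emph{Second Step: the inclusion $A^{\fin}\subset A$ is a quasi-isomorphism.}
We use three standard consequences of the Peter--Weyl theorem for a continuous representation of a compact group on a Fr\'echet space. If $\chi$ is a representative function, then $\chi*\omega$ is $G$-finite. Every $\omega$ is a limit of such vectors $\chi*\omega$. If $\omega$ is $G$-finite, then $\omega=\chi*\omega$ for some representative function $\chi$.

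Let $\omega\in A^{\fin}$ and suppose that $\omega=d\alpha$ with $\alpha\in A$. For a suitable representative function $\chi$ we get $\omega=\chi*\omega=d(\chi*\alpha)$, with $\chi*\alpha\in A^{\fin}$. So the map on cohomology is injective.

The systems already constructed on $F$ for complementary perversities are orthogonal by \eqref{eq:zero}. By Theorem \ref{thm:PD} for the link, coordinates on the finite-dimensional space $H^r(A)$ are given by finitely many integrals $\int_F\omega\wedge\eta_a$. So the class of a closed form $\omega\in A$ depends continuously on $\omega$. Since $\omega$ is a limit of closed forms $\chi*\omega\in A^{\fin}$, the image of $H^r(A^{\fin})$ is a dense linear subspace of $H^r(A)$. It is therefore all of $H^r(A)$.

\emph{Third Step: the cotruncation.}
Write $K=K_j$. The representation $A^{\fin}$ is a sum of finite-dimensional representations of a compact group, so it is semisimple. Choose a $G$-invariant complement $C$ of $d(A^{\fin})^{K-1}$ in $(A^{\fin})^K$, and put
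\[
V_j=\bigl(0\to C\to(A^{\fin})^{K+1}\to(A^{\fin})^{K+2}\to\cdots\bigr).
\]
We have $C\cap\ker d\cong H^K(A^{\fin})$ and $dC=d(A^{\fin})^K$. By the second step, $V_j\subset A$ is thus a cotruncation in degree $K$. It is closed under products, since these have degree at least $2K>K$.

By Lemma \ref{lem:prod}, the pullback of a form in $A$ to a flat chart is a section of $\cE_j$. As $\cE_j$ is a module, this gives $\cT[V_j]\subset\cE_j$. By the same lemma, a flat chart identifies each inclusion $\cT[V_j](b)\subset\cE_j(b)$ with $V_j\subset A$. So $\cT_j=\cT[V_j]$ extends the system.
\end{proof}

\subsection{Poincar\'e Duality and Independence of Choices}
\begin{thm}[Poincar\'e duality for nested flat structures]\label{thm:flat}
Let $X$ be a compact oriented Thom--Mather pseudomanifold of dimension $n$ with a nested flat structure.
\begin{enumerate}[(1)]
\item For each perversity $\pp$ there is a multiplicative flat system $\cT$. Then $\OI_{\cT}$ is an intersection space complex and a sheaf of differential graded algebras.
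\item For any flat systems $\cT,\cT'$ of complementary perversities, integration over $M$ induces nondegenerate bilinear forms
\[
HI^r_{\cT}(X)\times HI^{n-r}_{\cT'}(X)\to\R.
\]
\item All flat systems of perversity $\pp$ give isomorphic objects of $D(X)$. All multiplicative ones give isomorphic graded algebras, denoted by $HI^\bullet_{\pp}(X)$.
\item If all strata have even codimension and $\cT$ is a flat system of middle perversity, then $\OI_{\cT}\cong(\mathbb D\,\OI_{\cT})[-n]$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Proposition \ref{prop:exist} and Theorem \ref{thm:main}(1). Parts (2) and (4) follow from \eqref{eq:zero} and Theorem \ref{thm:PD}, with $\cT'=\cT$ in (4).

For (3), let $\cT,\widetilde\cT$ be flat systems of perversity $\pp$, and fix a flat system $\cT'$ of perversity $\qq$. It is orthogonal to both of them, so
\[
\OI_{\cT}\cong(\mathbb D\,\OI_{\cT'})[-n]\cong\OI_{\widetilde\cT}.
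\]
The induced isomorphism $[\omega]\mapsto[\widetilde\omega]$ on cohomology is characterized by $\int_M\omega\wedge\eta=\int_M\widetilde\omega\wedge\eta$ for all closed $\eta\in\OI_{\cT'}(X)$.

Let $\omega_1,\omega_2$ be closed forms that correspond to $\widetilde\omega_1,\widetilde\omega_2$, and let $\eta$ be as above. By \eqref{eq:zero}, the closed forms $\omega_2\wedge\eta$ and $\widetilde\omega_1\wedge\eta$ have zero pullback to every $H_j$. So they lie in $\OI_{\cT'}(X)$. Using them as test forms, we get
\[
\int_M\omega_1\wedge\omega_2\wedge\eta=\int_M\widetilde\omega_1\wedge\omega_2\wedge\eta=\int_M\widetilde\omega_1\wedge\widetilde\omega_2\wedge\eta.
\]
If both systems are multiplicative, this says that the isomorphism preserves products.
\end{proof}

\begin{rem}[The theorems of Banagl and Essig]\label{rem:compare}
In \cite{Ess} one has $d=2$, and $B_2$ is a point, so nestedness is automatic. Let $V_1$ be the Hodge cotruncation of the forms on the smooth link, and let $V_2$ be Essig's cotruncation of the intersection forms on the face $H_2$. His complexes differ from ours only in that the forms are also required to be constant along fixed collars.

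The filtration \eqref{eq:gr} restricts to his complexes. Their graded pieces consist of forms that vanish on collars, where ours have zero pullback to the faces. These inclusions are quasi-isomorphisms by integration in the collar direction, as in \cite[Section 2]{BandR} and \cite[Section 5]{Ess}. Applied to $H_2$, this shows that $V_1,V_2$ define a flat system. Applied to $M$, it shows that Essig's complex includes quasi-isomorphically into $\OI_{\cT}(X)$. So his duality theorem is a case of Theorem \ref{thm:flat}(2). Banagl's is the case $d=1$.
\end{rem}

\section{Examples}\label{sec:ex}
\subsection{Towers of Fiber Bundles}
Let $E_0\to E_1\to\dots\to E_d$ be fiber bundles of closed oriented manifolds with $\dim E_0>\dim E_1$. Put $M=E_0\times[0,1]^d$ and $H_j=\{t_j\in\{0,1\}\}$. Define
\[
\pi_j:H_j\to E_j\times\{0,1\}\times[0,1]^{d-j}
\]
by projecting $E_0$ to $E_j$ and keeping the coordinates $t_j,\dots,t_d$. We call the blowdown $X$ the \emph{suspension of the tower}. It is an iterated fiberwise suspension.

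\begin{ex}[Nested flat structures of any depth]
Let $N_1,\dots,N_d$ be closed, connected, oriented manifolds. Let $\rho$ be an action of $\pi_1(N_1\times\dots\times N_d)$ by orientation-preserving isometries on a closed oriented Riemannian manifold $F$ of positive dimension. Take
\[
E_0=(\widetilde N_1\times\dots\times\widetilde N_d)\times_\rho F,\qquad E_j=N_j\times\dots\times N_d.
\]
Declare the directions of $\widetilde N_j,\dots,\widetilde N_d$ and of $t_{j+1},\dots,t_d$ to be $\pi_j$-horizontal. This is a nested flat structure on the suspension. If $d\ge2$, $\dim N_d>0$ and $\rho$ acts nontrivially on $H^\bullet(F)$, then none of the duality theorems in \cite{BandR,Ess,AEB} applies.
\end{ex}

We use two observations in the remaining examples. First, let $C\subset\Omega^\bullet(E\times[0,1])$ consist of the forms whose pullbacks to the two ends lie in given subcomplexes. Suppose that the cohomology of these subcomplexes injects into $H^\bullet(E)$, with images $T_0$ and $T_1$. The long exact sequence for restriction to the ends gives natural exact sequences
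\begin{equation}\label{eq:cyl}
0\to\bigl(H^\bullet(E)/(T_0+T_1)\bigr)^{r-1}\to H^r(C)\to(T_0\cap T_1)^r\to0.
\end{equation}
The injectivity hypothesis holds for conditions given by $\cT_1$, since $\cT_1\to\cE_1$ has a left inverse in $D(B_1)$.

Second, suppose that $\pi_1$ is a product $B\times F\to B$ over a component $B$ of $B_1$. Then $\cT_1\cong\tau_{\ge K_1}\cE_1$ is a sum of shifted constant sheaves on $B$. So for each $\theta$ in a homogeneous basis of $H^{\ge K_1}(F)$, the subspace $H^\bullet(\cT_1(B))\subset H^\bullet(B\times F)$ contains a unique class in
\begin{equation}\label{eq:gen}
\theta+H^\bullet(B)\otimes H^{<K_1}(F).
\end{equation}
This class has the degree of $\theta$. For any submanifold $P\subset B$, these classes freely generate $H^\bullet(\cT_1(P))$ over $H^\bullet(P)$. Every choice of such classes occurs, because closed representatives span a frame.

\subsection{The Hypotheses of the Existence Theorem}
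The isometry condition is needed for a known reason; compare \cite{BandR,AB}. The unit tangent bundle of a closed oriented hyperbolic surface is a flat circle bundle with nonzero real Euler class. A cotruncation system on its suspension would give a class on the total space that restricts nontrivially to the fiber, which the Gysin sequence excludes. The next example shows that nestedness is needed as well.

\begin{ex}[Trivial link bundles without an intersection space complex]
Let $M$ be the bundle over an annulus with fiber $S^3\times S^3$ and monodromy $\psi(s,f)=(s,sf)$, where $S^3$ is the group of unit quaternions. It is an oriented $8$-manifold, and the coordinate $s$ is globally defined. Introduce two corners on each boundary circle of the annulus, and label the two resulting arcs $1$ and $2$. Let $H_i$ be the part of $M$ over the arcs with label $i$. Let $\pi_1$ forget $f$, and let $\pi_2$ be given by $s$ on each component of $H_2$.

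The links of the blowdown $X$ are $S^3$ and its suspension, so $m_1=3$ and $m_2=4$. Both link bundles are trivial, because arcs are contractible. In particular, each of them is geometrically flat. For the two middle perversities we have $K_1=2$ and $K_2\in\{2,3\}$.

Suppose that a cotruncation system exists, and work over one boundary circle. Let $\sigma,\theta\in H^3(S^3\times S^3)$ be the classes of the two factors, so that $\psi^*\theta=\theta+\sigma$. In a trivialization over the arc $1$, the generator \eqref{eq:gen} is $\theta+a\sigma$ for some $a\in\R$. In a suitable trivialization over the arc $2$, the subspaces at the two ends are therefore
\[
T_0=\langle\theta+a\sigma,\ \sigma\theta\rangle,\qquad T_1=\langle\theta+(a\pm1)\sigma,\ \sigma\theta\rangle.
\]
By \eqref{eq:cyl} we get $H^3(\cE_2(S^3))=0$.

Over a point $b\in S^3$, both subspaces are $\langle\theta\rangle$. So $H^\bullet(\cE_2(b))$ is one-dimensional in degrees $1$ and $3$ and zero otherwise. Hence $\cT_2\cong\R[-3]$ in $D(S^3)$. This is a direct summand of $\cE_2$, so $H^3(\cE_2(S^3))\ne0$, a contradiction. By Theorem \ref{thm:main}, $X$ has no intersection space complex of either middle perversity.
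\end{ex}

Section 2 of the preprint version of \cite{AB} announces that trivial link bundles suffice for existence, without a compatibility condition. The example shows that some such condition is necessary. It does not affect the results of \cite{AB,AEB} on compatible trivializations.

\subsection{Products and Self-Duality without Flatness}
\begin{ex}[An intersection space complex without a cup product]
Let $X$ be the suspension of the twistor bundle $\mathbb{CP}^3\to S^4$, whose fiber is $S^2$. For every perversity, $K_1\in\{1,2\}$. The Fubini--Study form spans a frame, and this frame defines a cotruncation system. So intersection space complexes exist.

For any system we have $\cT_1\cong\R[-2]$ on both copies of $S^4$. Hence $T_0=T_1=\langle x,x^3\rangle$, where $x$ generates $H^2(\mathbb{CP}^3)$. By \eqref{eq:cyl} and Theorem \ref{thm:main}, the restriction
\[
\mathbb H^\bullet(X;\cI)\to H^\bullet(S_0)=\R[x]/(x^4)
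\]
has image $\langle x,x^3\rangle$ for every intersection space complex $\cI$. This image contains $x$ but not $x^2$. So no product on $\mathbb H^\bullet(X;\cI)$ makes the restriction multiplicative. In particular, $\cI$ is not represented by a sheaf of differential graded algebras that extends the de Rham algebra of $S_0$.
\end{ex}

\begin{ex}[Intersection space complexes, none of which is self-dual]
Let $Z=S^3\times S^1\times S^3$, fibered over $S^2$ by the Hopf map on the last factor. The fiber is $Y=S^3\times T^2$. Let $F=S^5\times S^8$, and let $X$ be the suspension of the tower $Z\times F\to Z\to S^2$. Then $n=22$, and the singular strata have codimensions $14$ and $20$. For the middle perversity, $K_1=7$ and $K_2=10$.

Let $\theta_5,\theta_8$ be the generators of $H^\bullet(F)$. Since $\dim Z=7$, the generators \eqref{eq:gen} over the two components of $B_1$ are
\[
\theta_8+\alpha_\epsilon\theta_5\quad\text{and}\quad\theta_5\theta_8,\qquad\text{where }\alpha_\epsilon\in H^3(Z),\ \epsilon=0,1.
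\]

\emph{Some choice of $\cT_1$ extends to a system.}
Let $\alpha_0=0$, and let $\alpha_1=\sigma$ be the class of the first factor $S^3$. In $H^\bullet(Y\times F)$ we find
\begin{align*}
T_0\cap T_1&=H^\bullet(T^2)\otimes\langle\sigma\theta_8,\ \theta_5\theta_8,\ \sigma\theta_5\theta_8\rangle,\\
H^\bullet(Y\times F)/(T_0+T_1)&\cong H^\bullet(T^2)\otimes\langle1,\ \sigma,\ \theta_5\rangle.
\end{align*}
By \eqref{eq:cyl}, $\cH^r(\cE_2)=0$ for $r=9,10$. So the group $\Hom(\tau_{\ge10}\cE_2,(\tau_{<10}\cE_2)[1])$ is an iterated extension of subquotients of the groups
\[
H^{k-l+1}\bigl(B_2;\mathcal{H}om(\cH^k(\cE_2),\cH^l(\cE_2))\bigr),\qquad k\ge11,\ l\le8.
\]
These vanish because $\dim B_2=2$. Thus $\cE_2\to\tau_{\ge10}\cE_2$ has a section, which is a cotruncation. Lemmas \ref{lem:min}(b) and \ref{lem:embed} provide $\cT_2$. So $X$ has an intersection space complex of middle perversity.

\emph{No choice with $\alpha_0=\alpha_1=0$ extends.}
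Suppose that $\cT_2$ exists. Its cohomology sheaves vanish below degree $10$ and are constant on each copy of $S^2$. So $H^{10}(\cT_2(S^2))\cong H^{10}(\cE_2(b))$, and the restriction $H^{10}(\cE_2(S^2))\to H^{10}(\cE_2(b))$ is onto. By the naturality of \eqref{eq:cyl}, so is the induced map $H^2(Z)\theta_8\to H^2(Y)\theta_8$ of the groups $(T_0\cap T_1)^{10}$. This is impossible, as $H^2(Z)=0$ and $H^2(Y)=\R$.

\emph{Self-duality forces $\alpha_0=\alpha_1=0$.}
Let $\cI$ be an intersection space complex of middle perversity with $\cI\cong(\mathbb D\cI)[-22]$. Choose $\cT,\cT'$ as in Theorem \ref{thm:main}(2), with parameters $\alpha_\epsilon$ and $\alpha_\epsilon'$. We have
\[
(\theta_8+\alpha_\epsilon\theta_5)(\theta_8+\alpha'_\epsilon\theta_5)=(\alpha_\epsilon+\alpha_\epsilon')\theta_5\theta_8,
\]
so orthogonality gives $\alpha'_\epsilon=-\alpha_\epsilon$. On the other hand, $\OI_{\cT}\cong\OI_{\cT'}$, and such an isomorphism is a nonzero scalar on the connected stratum $S_0$. By naturality, the two attaching maps along $S_1$ have the same image in hypercohomology. By the uniqueness in \eqref{eq:gen}, this gives $\alpha_\epsilon'=\alpha_\epsilon$. Hence $\alpha_0=\alpha_1=0$, which was excluded above.

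So $X$ has no self-dual intersection space complex of middle perversity, and Proposition \ref{prop:depthone} does not extend to depth two.
\end{ex}

\end{document}
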